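\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\Span}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Cay}{\mathcal{C}}

\title{On the number and size of the facets of the\\ precedence-constrained scheduling polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
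The permutahedron $\Perm(P)$ of a poset $P$ on $n$ elements is the convex hull of the completion-time vectors of the schedules of $n$ unit jobs on one machine with precedence constraints $P$. Its facets have been known since the 1990s for series-parallel and $N$-sparse posets, while the general description problem has remained open. We determine how complicated a description must be. The largest number of facets of $\Perm(P)$ is $n^{(2+o(1))n}$, and the largest integer coefficient needed to describe a facet is $n^{(3/2+o(1))n}$. Both growth rates are attained by posets of height three. We also prove a universality theorem for a class on which the scheduling problem is solvable in polynomial time: every rational polytope is projectively equivalent to a quotient of a face of $\Perm(P)$ for some poset $P$ of width at most five. All three results come from a construction that realizes Cayley polytopes as faces of permutahedra of posets.
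\end{abstract}

\section{Introduction}\label{sec:intro}

Let $P$ be a poset on an $n$-element set $V$. A \emph{linear extension} of $P$ is a bijection $\pi:V\to\{1,\ldots,n\}$ with $\pi(x)<\pi(y)$ whenever $x\prec y$. Regarding $\pi$ as a vector, we consider the \emph{permutahedron of $P$},
\[
\Perm(P):=\conv\{\pi:\ \pi\text{ is a linear extension of }P\}\subset\R^V .
\]
(The poset permutahedra of \cite{BRS} are different polytopes.) If the elements are unit jobs on a single machine, then $\pi$ lists their completion times. Minimizing a linear function over $\Perm(P)$ is thus the problem of minimizing total weighted completion time under precedence constraints. This problem is NP-hard, and it is solvable in polynomial time for series-parallel posets \cite{Lawler}, for two-dimensional posets \cite{CorreaSchulz,AM}, and, by dynamic programming over ideals, for posets of bounded width. Valid inequalities in the completion times underlie several approximation algorithms (see \cite{HSSW}, and \cite{QS} for a survey of formulations).

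The search for a linear description of $\Perm(P)$ began around 1990. For an antichain one obtains the classical permutahedron, with $2^n-2$ facets and zero-one normals. Series-parallel posets were treated by von Arnim, Faigle, and Schrader \cite{AFS} and, for arbitrary processing times, by Queyranne and Wang \cite{QW}; see also \cite{Schulz}. Queyranne and Wang found further facets for posets that are not series-parallel. Von Arnim, Schrader, and Wang \cite{ASW} gave a complete description for $N$-sparse posets, and von Arnim and Schulz \cite{AS} determined, for arbitrary posets, which of the known valid inequalities describe facets.

To our knowledge, no description is known for general posets, or even for all posets of a given width greater than one. NP-hardness suggests that the general case is difficult. However, it gives no quantitative information on the facets, and it says nothing about bounded width. We know of no earlier superexponential lower bound on the number of facets, and of no superpolynomial lower bound on their coefficients.

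We quantify the description problem by two extremal functions. Let $f(n)$ be the largest number of facets of $\Perm(P)$ over all posets on $n$ elements. Define the \emph{size} of a facet as the least $\lVert\alpha\rVert_\infty$ over all valid inequalities $\alpha^\top x\geq\beta$ with integral $\alpha$ that describe it. The size therefore cannot be reduced by adding equations of $\Perm(P)$. Let $c(n)$ be the largest size of a facet over all posets on $n$ elements.

\smallskip
\noindent\emph{Contributions.}
We determine both functions up to lower-order terms in the exponent:
\[
f(n)=n^{(2+o(1))n},\qquad c(n)=n^{(3/2+o(1))n}
\]
(Theorems~\ref{thm:count} and~\ref{thm:size}). In particular, $\Perm(P)$, which has at most $n!$ vertices, can have $(n!)^{2-o(1)}$ facets. The upper bounds use only that the vertices are integer points of $[1,n]^n$. So, on this scale, no lattice polytope in that cube is more complicated than permutahedra of posets of height three.

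Bounded width does not lead to a simple facial structure either. Every rational polytope is projectively equivalent to a quotient of a face of $\Perm(P)$ for some $P$ of width at most five (Theorem~\ref{thm:universal} and Corollary~\ref{cor:universal}). This is a negative answer to the description problem of the kind given in \cite{BS} for traveling salesman polytopes and in \cite{DO} for three-way transportation polytopes.

The common tool is Theorem~\ref{thm:embedding}. A chain of ideals of a poset $R$ determines a face of $\Perm(R)$. Given several such faces, we enlarge $R$ to a poset $P$ so that their Cayley polytope becomes a face of $\Perm(P)$. By the Cayley trick \cite{HRS}, in the form for facets given by Qu and Lee \cite[Proposition~3.1]{QL}, the facets of the Minkowski sum of the given faces then produce facets of $\Perm(P)$. The normals of this sum are controlled by equations between mean weights of sets of jobs, as in Sidney's decomposition theory \cite{Sidney}, and we can prescribe those equations.

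\smallskip
\noindent\emph{Outline.}
Section~\ref{sec:prelim} contains the facts that we need about polytopes and optimal schedules, and the two upper bounds. Section~\ref{sec:embedding} proves the embedding theorem. Sections~\ref{sec:count}, \ref{sec:size}, and~\ref{sec:universal} apply it to the number of facets, to their size, and to universality. These three sections can be read independently.

\smallskip
\noindent\emph{Notation.}
We put $[n]:=\{1,\ldots,n\}$, and logarithms are to base two. Unit vectors are denoted by $\e_i$, the indicator vector of a set $B$ by $\e_B$, and the vector of ones by $\e$. The entries of a vector $\alpha$ indexed by jobs are called \emph{weights} and written $\alpha(x)$. The \emph{$\alpha$-mean} of a nonempty set $B$ is $\bar\alpha(B):=\alpha^\top\e_B/|B|$. Inclusions written $\subset$ need not be strict.

\section{Preliminaries}\label{sec:prelim}

\subsection{Faces and Cayley polytopes}
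We use minimization throughout. For a nonempty polytope $Q$ and a vector $\alpha$, let $\val_Q(\alpha):=\min_{x\in Q}\alpha^\top x$, and let $F_Q(\alpha)$ be the face on which the minimum is attained. If $F_Q(\alpha)$ is a facet, we call $\alpha$ a \emph{normal} of it. We write $\dir Q$ for the linear space parallel to the affine hull of $Q$.

We use the following standard facts (see \cite{Ziegler}). Every facet of a face $F$ of $Q$ is the intersection of $F$ with a facet of $Q$, so $F$ has no more facets than $Q$. If $F$ is a nonempty proper face, then $\dir F$ is the intersection of the spaces $\dir H$ over the facets $H\supset F$. Finally, $\dir H=\dir Q\cap\alpha^\perp$ for every normal $\alpha$ of a facet $H$.

For nonempty polytopes $Q_1,\ldots,Q_K\subset\R^X$, the Minkowski sum and the \emph{Cayley polytope} are
\[
M:=Q_1+\cdots+Q_K,\qquad \Cay:=\conv\bigcup_{k\in[K]}\bigl(Q_k\times\{\e_k\}\bigr)\subset\R^X\times\R^K .
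\]
We write the points of $\Cay$ as $(y,z)$. Because $F_M(\alpha)=\sum_kF_{Q_k}(\alpha)$, we have
\begin{equation}\label{eq:dirsum}
\dir F_M(\alpha)=\sum_{k\in[K]}\dir F_{Q_k}(\alpha).
\end{equation}
The next statement is contained in \cite[Proposition~3.1]{QL} when the $Q_k$ are full dimensional; see also \cite{HRS}. Our summands are not full dimensional, so we include the argument.

\begin{proposition}\label{prop:cayley}
For every $\alpha\in\R^X$, the inequality $\alpha^\top y\geq\sum_k\val_{Q_k}(\alpha)z_k$ is valid for $\Cay$ and describes the face
\[
\Cay^\alpha:=\conv\bigcup_{k\in[K]}\bigl(F_{Q_k}(\alpha)\times\{\e_k\}\bigr).
\]
We have $(v,0)\in\dir\Cay^\alpha$ if and only if $v\in\dir F_M(\alpha)$, and $\dim\Cay^\alpha=\dim F_M(\alpha)+K-1$. In particular, $\Cay$ has at least as many facets as $M$.
\end{proposition}

\begin{proof}
On $Q_k\times\{\e_k\}$ the inequality says that $\alpha^\top y\geq\val_{Q_k}(\alpha)$, which proves the first assertion. Pick $y^k\in F_{Q_k}(\alpha)$. By \eqref{eq:dirsum}, $\dir\Cay^\alpha$ is spanned by $\dir F_M(\alpha)\times\{0\}$ and the $K-1$ vectors $(y^k-y^1,\e_k-\e_1)$ with $k\geq2$. The $z$-parts of these vectors are linearly independent, and the next two assertions follow.

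Taking $\alpha=0$ gives $\dim\Cay=\dim M+K-1$. Hence $\Cay^\alpha$ is a facet whenever $F_M(\alpha)$ is. Different facets of $M$ give different facets of $\Cay$, because $\Cay^\alpha$ determines each $F_{Q_k}(\alpha)$, and so it determines $F_M(\alpha)$.
\end{proof}

\subsection{Flags and ties}
The \emph{height} and the \emph{width} of a poset are the maximum cardinalities of its chains and of its antichains. An \emph{ideal} is a set closed under taking predecessors. The \emph{components} of a poset are the connected components of its comparability graph. Subsets carry the induced order, and we often describe a linear extension by listing the elements in order of position.

A component $B$ is \emph{$\alpha$-admissible} if $\bar\alpha(I)\leq\bar\alpha(B)$ for every nonempty ideal $I$ of $B$. Singletons are always admissible. A \emph{star} consists of pairwise incomparable \emph{leaves} and one \emph{root} above all of them. Its proper ideals consist of leaves, so it is admissible if no leaf has weight greater than the mean of the star.

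The following lemma is a special case of Sidney's theorem \cite{Sidney}.

\begin{lemma}\label{lem:sidney}
Suppose that all components of a poset $L$ are $\alpha$-admissible. List the components one after another, in any order of nonincreasing $\alpha$-mean, and list each component in an order that is optimal for that component alone. Then the resulting linear extension $\pi^*$ minimizes $\alpha^\top\pi$ over $\Perm(L)$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha'+\alpha''$, where $\alpha'$ equals $\bar\alpha(B)$ on each component $B$. By the rearrangement inequality, $\pi^*$ is optimal for $\alpha'$.

Let $\pi$ be any linear extension, and let $x_1,\ldots,x_b$ be the elements of a component $B$ in the order of $\pi$. Put $\sigma_i:=\alpha''(x_1)+\cdots+\alpha''(x_i)$. Admissibility gives $\sigma_i\leq0$, and $\sigma_b=0$. Summation by parts yields
\[
\sum_{i=1}^b\alpha''(x_i)\pi(x_i)=-\sum_{i=1}^{b-1}\sigma_i\bigl(\pi(x_{i+1})-\pi(x_i)\bigr)\geq-\sum_{i=1}^{b-1}\sigma_i=\sum_{i=1}^b i\,\alpha''(x_i),
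\]
with equality if $B$ occupies consecutive positions. On $B$, the weights $\alpha$ and $\alpha''$ differ by a constant, so they have the same optimal orders. Thus $\pi^*$ minimizes the contribution of every component to $(\alpha'')^\top\pi$.
\end{proof}

Let $R$ be a poset on $X$. A \emph{flag of length $r$} is a sequence of ideals $I_1\subset\cdots\subset I_r$, with repetitions allowed. We call $I_r$ its \emph{last ideal}. With $I_0:=\varnothing$ and $I_{r+1}:=X$, its \emph{layers} are the sets $I_j\setminus I_{j-1}$ for $j\in[r+1]$. A linear extension of $R$ \emph{follows} the flag if every $I_j$ is an initial segment of it.

The \emph{polytope of the flag} is the convex hull of the linear extensions that follow it. These are the concatenations of linear extensions of the layers. Hence the polytope of the flag is a translate of the product of the permutahedra of its nonempty layers.

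Fix $K$ flags of $R$, with polytopes $Q_1,\ldots,Q_K$ and Minkowski sum $M$. We say that $\alpha$ \emph{ties} two sets $B$ and $B'$ if they are components of the same layer of one of the flags, all components of that layer are $\alpha$-admissible, and $\bar\alpha(B)=\bar\alpha(B')$.

\begin{lemma}\label{lem:tie}
If $\alpha$ ties $B$ and $B'$, then $\bar\beta(B)=\bar\beta(B')$ for every $\beta$ orthogonal to $\dir F_M(\alpha)$.
\end{lemma}

\begin{proof}
Assume that $B\neq B'$, and let the layer belong to flag $k$. By Lemma~\ref{lem:sidney}, the layer has an optimal order in which $B$ immediately precedes $B'$, and exchanging these two sets gives another optimal order. The difference of the two orders is $|B'|\e_B-|B|\e_{B'}$. By the product structure of $Q_k$, this vector lies in $\dir F_{Q_k}(\alpha)$. Now apply \eqref{eq:dirsum}.
\end{proof}

\subsection{Upper bounds}
Both upper bounds follow from standard arguments. The first is a volume argument, like B\'ar\'any's for $0/1$-polytopes (see \cite{KRSZ}).

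\begin{lemma}\label{lem:upper}
For $n\geq2$, we have $f(n)\leq n!\,n^{n-1}$ and $c(n)\leq n^{3n/2}$.
\end{lemma}

\begin{proof}
Let $d:=\dim\Perm(P)$, and assume $d\geq1$. The coordinate sum is constant, so $d\leq n-1$. Some projection onto $d$ coordinates is injective on the affine hull of $\Perm(P)$. It maps $\Perm(P)$ to a full-dimensional lattice polytope $Q\subset[1,n]^d$.

Triangulate $Q$ using its vertices. Each $d$-simplex has volume at least $1/d!$, so there are at most $d!\,n^d$ of them. Each facet of $Q$ contains a facet of one of these simplices. Hence $Q$ has at most $(d+1)!\,n^d\leq n!\,n^{n-1}$ facets.

For any facet of $Q$, choose $d-1$ linearly independent differences of its vertices. Their signed maximal minors form an integer normal. By Hadamard's inequality, its entries have absolute value at most $(n\sqrt n)^{d-1}$. Padding it with zeros gives a normal of the corresponding facet of $\Perm(P)$.
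\end{proof}

\section{Cayley polytopes as faces of permutahedra of posets}\label{sec:embedding}

\subsection{The construction}
Let $R$ be a poset on $X$, with $|X|=N$. A \emph{flag system} consists of $K\geq2$ flags $I_{k,1}\subset\cdots\subset I_{k,r}$, $k\in[K]$, of a common length $r\geq1$, whose last ideals are pairwise distinct and have a common size $s$. Necessarily $1\leq s<N$. Let $L_{k,j}$ denote the layers, $Q_k$ the polytopes of the flags, $M$ their Minkowski sum, and $\Cay$ their Cayley polytope.

The \emph{associated poset} $P$ is obtained from $R$ by adding
\begin{itemize}[nosep]
\item one element $\omega$ above all of $X$, and
\item for each $k\in[K]$, a \emph{control chain} $c_{k,0}\prec c_{k,1}\prec\cdots\prec c_{k,r}$, where $c_{k,j}$ lies above the elements of $I_{k,j}$ (with $I_{k,0}:=\varnothing$).
\end{itemize}
There are no other relations. In particular, $\omega$ is incomparable to all control elements. Let $V$ be the ground set of $P$. An antichain of $P$ has at most one element in each control chain and at most $\width(R)$ elements in $X\cup\{\omega\}$. Thus
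\begin{equation}\label{eq:parameters}
|V|=N+1+K(r+1),\qquad \width(P)\leq\width(R)+K .
\end{equation}
For $y\in\R^X$, let $\hat y\in\R^V$ be its extension by zeros.

\begin{theorem}[Embedding theorem]\label{thm:embedding}
There are a face $G$ of $\Perm(P)$ and vectors $w_1,\ldots,w_K\in\R^V$ such that
\[
\Theta(y,z):=\hat y+\sum_{k\in[K]}z_kw_k
\]
maps $\Cay$ bijectively onto $G$.
\end{theorem}

\begin{proof}
Put $\ell:=r+1$ and $t_k:=c_{k,r}$. We pass to a face three times.

\emph{Step 1: exactly one control chain precedes $\omega$.}
Let $b:=(N-s+\frac12)/\ell>0$, and define
\[
\varphi(\pi):=\sum_{k\in[K]}\pi(t_k)+b\,\pi(\omega),\qquad
\varphi_0:=\sum_{i\in[K]}(i\ell+N+1)+b(N+1).
\]
Let $\pi$ be a linear extension of $P$. Let $\tau_1<\cdots<\tau_K$ be the positions of $t_1,\ldots,t_K$, sorted increasingly, and suppose that exactly $a$ of these elements precede $\omega$.

The first $\tau_i$ positions contain $i$ complete control chains and the corresponding $i$ last ideals. The union of two distinct last ideals has at least $s+1$ elements. If $i>a$, these positions also contain $\omega$ and all of $X$. Therefore
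\begin{equation}\label{eq:positions}
\tau_i\geq
\begin{cases}
\ell+s,& i=1\leq a,\\
i\ell+s+1,& 2\leq i\leq a,\\
i\ell+N+1,& i>a,
\end{cases}
\qquad\qquad \pi(\omega)\geq N+1+a\ell .
\end{equation}
It follows that
\[
\varphi(\pi)-\varphi_0\geq-a(N+1-s)+\max\{a-1,0\}+ab\ell=-\tfrac a2+\max\{a-1,0\}.
\]
The right-hand side equals $-\frac12$ for $a=1$ and is nonnegative for every other $a$. So $\varphi\geq\varphi_0-\frac12$ is valid for $\Perm(P)$. Let $G_1$ be the face that it describes.

A linear extension lies in $G_1$ exactly when $a=1$ and all inequalities in \eqref{eq:positions} are tight. This means that, for some index $k$, which we call \emph{selected}, it lists the following sets in turn:
\begin{itemize}[nosep]
\item the union of $I_{k,r}$ and control chain $k$, ending with $t_k$;
\item the set $X\setminus I_{k,r}$, followed by $\omega$;
\item the other control chains, one complete chain after another, in any order.
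\end{itemize}

\emph{Step 2: the selected flag is followed.}
For $k\in[K]$, put $D_k:=\sum_{j=0}^{r-1}(s-|I_{k,j}|)\geq s>0$, and define the affine function
\[
\zeta_k(\pi):=\frac1{D_k}\sum_{j=0}^{r-1}\bigl(\pi(t_k)-\pi(c_{k,j})-(r-j)\bigr).
\]
Let $\pi$ be a linear extension in $G_1$. If $k$ is not selected, then its control chain occupies consecutive positions, and $\zeta_k(\pi)=0$. If $k$ is selected, then term $j$ of the sum counts the elements of $X$ between $c_{k,j}$ and $t_k$. This number is at most $s-|I_{k,j}|$. Equality holds exactly when the elements of $X$ before $c_{k,j}$ are those of $I_{k,j}$.

Hence $\sum_k\zeta_k\leq1$ is valid for $G_1$. The linear extensions in the face $G_2$ that it describes are the sequences
\begin{equation}\label{eq:schedule}
c_{k,0},\ L_{k,1},\ c_{k,1},\ \ldots,\ L_{k,r},\ c_{k,r},\ L_{k,r+1},\ \omega,\ \text{the other control chains},
\end{equation}
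where $k$ is arbitrary, each layer is listed in any of its linear extensions, and the other control chains are listed one after another in any order. For each of these sequences, $\zeta_{k'}$ is $1$ if $k'=k$ and $0$ otherwise.

\emph{Step 3: the other control chains are sorted.}
Put $\psi(\pi):=\sum_kk\,\pi(t_k)$. Among the sequences \eqref{eq:schedule} with a given $k$, the function $\psi$ is largest exactly when the other control chains appear in increasing order of index. Let $\psi_k$ be this largest value. Then $\psi\leq\sum_k\psi_k\zeta_k$ is valid for $G_2$. Let $G$ be the face that it describes. The linear extensions in $G$ are the sequences \eqref{eq:schedule} in which the other control chains are sorted.

\emph{Step 4: the affine map.}
The linear extensions in $G$ with selected index $k$ correspond bijectively to the linear extensions $y$ of $R$ that follow flag $k$. In \eqref{eq:schedule}, an element $x\in L_{k,j}$ has position $y(x)+j$, and the positions of the elements outside $X$ depend only on $k$. So the linear extension of $P$ equals $\hat y+w_k$ for a vector $w_k$ that depends only on $k$. Taking convex hulls gives $\Theta(\Cay)=G$.

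The affine functions $\zeta_k\circ\Theta$ and $z_k$ agree at the vertices of $\Cay$, and hence on all of $\Cay$. Thus $\Theta(y,z)$ determines $z$, and then also $y$.
\end{proof}

\subsection{From facets of the Minkowski sum to facets of the permutahedron}

\begin{corollary}\label{cor:transfer}
Let $P$ be the poset associated with a flag system whose Minkowski sum is $M$.
\begin{enumerate}[label=(\alph*)]
\item $\Perm(P)$ has at least as many facets as $M$.
\item Let $\alpha\in\R^X$ and $\mu\in\dir M$ satisfy $\alpha^\top\mu\neq0$. Then $\Perm(P)$ has a facet $H$ with the following property. If $\beta$ is the restriction to $X$ of any normal of $H$, then $\beta^\top\mu\neq0$, and $\bar\beta(B)=\bar\beta(B')$ whenever $\alpha$ ties $B$ and $B'$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Proposition~\ref{prop:cayley} and Theorem~\ref{thm:embedding}.

For (b), consider the face $F:=\Theta(\Cay^\alpha)$ of $\Perm(P)$. The linear map $\Theta$ is injective on $\dir\Cay$ and sends $(v,0)$ to $\hat v$. We have $\mu\in\dir M\setminus\dir F_M(\alpha)$. So Proposition~\ref{prop:cayley} gives $\hat\mu\in\dir G\setminus\dir F$, and also $\hat v\in\dir F$ for every $v\in\dir F_M(\alpha)$.

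Consequently, some facet $H\supset F$ of $\Perm(P)$ has $\hat\mu\notin\dir H$. Every normal of $H$ has nonzero inner product with $\hat\mu$ and is orthogonal to $\dir F$. Hence its restriction $\beta$ satisfies $\beta^\top\mu\neq0$ and is orthogonal to $\dir F_M(\alpha)$. Lemma~\ref{lem:tie} completes the proof.
\end{proof}

\section{The number of facets}\label{sec:count}

We use $o(n)$ elements to build stars whose means take $n^{2-o(1)}$ different values as the flag varies. Each remaining element can then be tied to any one of these values. The division into a small auxiliary part, which represents numbers as subset sums, and a large free part also appears in the $0/1$-polytopes with many facets of Castillo and Ferroni \cite{CF}.

\subsection{Stars with many means}
Let $p\geq2$ and $J\geq1$ be integers, put $K:=2^p$, and let $Y$ be a finite set. Define
\[
D:=\{1\}\cup\{j(K-1):0\leq j<J\},\qquad
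T:=\{2^i:0\leq i<p\}\cup\{j(K-1):1\leq j<J\}.
\]
The poset $R$ has the following elements:
\begin{itemize}[nosep]
\item $u(d,i,b)$ for $d\in D\cup\{*\}$, $0\leq i<p$, and $b\in\{0,1\}$;
\item a root $v(d)$ for each $d\in D$;
\item an element $g(t)$ for each $t\in T$, and the elements of $Y$.
\end{itemize}
Its only relations are $u(d,i,b)\prec v(d)$ for $d\in D$. In particular, the elements $u(*,i,b)$ are isolated.

We index the flags by $k\in\{0,\ldots,K-1\}$ and write $k=\sum_ik_i2^i$ in binary. Flag $k$ has length one and consists of the ideal
\[
I_k:=\{u(d,i,1-k_i):\ d\in D\cup\{*\},\ 0\leq i<p\}.
\]
These ideals are distinct and have equal size, so they form a flag system. The first layer of flag $k$ is an antichain. The components of its second layer are the stars
\[
B(d,k):=\{v(d)\}\cup\{u(d,i,k_i):0\leq i<p\},\qquad d\in D,
\]
and the singletons formed by the $u(*,i,k_i)$, the $g(t)$, and the elements of $Y$.

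Put $\lambda(t):=(p2^{p-1}+t)/(p+1)$. For a map $\eta:Y\to\{0,\ldots,J(K-1)\}$, define $\alpha=\alpha^\eta$ by
\begin{align*}
\alpha(u(d,i,b))&:=b\,2^i,& \alpha(v(d))&:=p2^{p-1}+d,\\
\alpha(g(t))&:=\lambda(t),& \alpha(y)&:=\lambda(\eta(y))\quad(y\in Y).
\end{align*}

\begin{lemma}\label{lem:rigid}
The faces $F_M(\alpha^\eta)$ are pairwise distinct facets of $M$.
\end{lemma}

\begin{proof}
Fix $\eta$. The star $B(d,k)$ has $\alpha$-mean $\lambda(d+k)>0$. A leaf of this star with nonzero weight has weight $2^i$, where $2^i\leq k$ and $i\leq p-1$. Then $\lambda(d+k)\geq(p2^i+2^i)/(p+1)=2^i$. So all components of all layers are $\alpha$-admissible.

Let $\beta$ be orthogonal to $\dir F_M(\alpha)$. We show that $\beta\in\Span\{\e,\alpha\}$ by applying Lemma~\ref{lem:tie} repeatedly. Both $\e$ and $\alpha$ are orthogonal to $\dir F_M(\alpha)$, so we may subtract multiples of them from $\beta$.

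\emph{Ties in the first layers.}
All elements $u(d,i,0)$ lie in $I_{K-1}$ and have weight zero. Hence $\beta$ is constant on them, and after subtracting a multiple of $\e$ it vanishes on them. For fixed $i$, the elements $u(d,i,1)$ lie in $I_0$ and have equal weight, so $\beta$ takes a common value $\beta_i$ on them. After subtracting a multiple of $\alpha$, we also have $\beta_0=0$. We claim that now $\beta=0$.

\emph{Ties with the elements $g(t)$.}
If $d+k=d'+k'=t\in T$, then both $B(d,k)$ and $B(d',k')$ are tied to $\{g(t)\}$. Therefore
\begin{equation}\label{eq:stars}
\beta(v(d))+\sum_ik_i\beta_i=\beta(v(d'))+\sum_ik'_i\beta_i .
\end{equation}
For $(d,k)=(0,2^i)$ and $(d',k')=(1,2^i-1)$, this reads
\[
\beta(v(1))-\beta(v(0))=\beta_i-\sum_{h<i}\beta_h .
\]
The case $i=0$ shows that the left-hand side is zero. Induction then gives $\beta_i=0$ for all $i$. Next apply \eqref{eq:stars} to $(j(K-1),0)$ and $((j-1)(K-1),K-1)$ for $1\leq j<J$. It shows that $\beta$ takes the same value on all roots.

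\emph{The remaining ties.}
For $k=2^{p-1}$, the star $B(0,k)$ has $\alpha$-mean $2^{p-1}$, so it is tied to $\{u(*,p-1,1)\}$. Hence $\beta(v(0))=0$, and $\beta$ vanishes on every star. Every integer from $0$ to $J(K-1)$ has the form $d+k$ with $d\in D$ and $0\leq k<K$. Thus each $g(t)$ and each element of $Y$ is tied to some star. This proves the claim.

It follows that $\dim F_M(\alpha)\geq N-2$, while $\dim M\leq N-1$. The antichain $I_0$ contains elements of weights $1$ and $2$, so $\alpha^\top y$ is not constant on $M$. Hence $F_M(\alpha)$ is a facet.

If $\alpha^{\eta'}$ defines the same facet, then $\alpha^{\eta'}\in\Span\{\e,\alpha^\eta\}$. The two vectors agree on an element of weight $0$ and on an element of weight $1$. So they are equal, and $\eta'=\eta$.
\end{proof}

\subsection{The growth of $f(n)$}

\begin{theorem}\label{thm:count}
There is a constant $\delta>0$ such that, for all sufficiently large $n$,
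\[
\Bigl(\frac{\delta n^2}{\log^3n}\Bigr)^{n}\leq f(n)\leq n!\,n^{n-1}.
\]
In particular, $f(n)=n^{(2+o(1))n}$. The lower bound holds for posets of height three.
\end{theorem}

\begin{proof}
The upper bound is in Lemma~\ref{lem:upper}. For the lower bound, take $p:=\lfloor\log(n/\log n)\rfloor$ and $J:=\lfloor n/\log^2n\rfloor$. By \eqref{eq:parameters}, the associated poset $P$ has
\[
|Y|+O(pJ+K)=|Y|+O(n/\log n)
\]
elements. Choose $|Y|=n-O(n/\log n)$ so that it has exactly $n$ elements. Its height is three.

By Lemma~\ref{lem:rigid} and Corollary~\ref{cor:transfer}(a), $\Perm(P)$ has at least $A^{|Y|}$ facets, where $A:=J(K-1)+1=\Theta(n^2/\log^3n)$. Because $A^{n-|Y|}=2^{O(n)}$, the bound follows.
\end{proof}

\section{The size of the facets}\label{sec:size}

We place weights on several copies of a Boolean cube, and we use ties to impose a recurrence on their Fourier coefficients. Arranging these coefficients in a sequence and gaining a power of two at each step is an idea of H\aa stad \cite{Hastad}, also used by Alon and V\~u \cite{AV}. It accounts for a factor $n^{(1/2-o(1))n}$. We obtain a further factor $n^{(1-o(1))n}$ by tying stars of coprime sizes.

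\subsection{Ties between subsets of cubes}
Let $h$, $\kappa$, and $g$ be integers, where $\kappa$ and $g$ are even, $2\leq\kappa<h$, and $g\geq2$. Put
\[
m:=2^h,\qquad p:=2^{h-1}+1,\qquad q:=2^h-2^{h-\kappa}+1,\qquad \nu:=2^{\kappa-1}q,\qquad \theta:=p/\nu .
\]

\begin{lemma}\label{lem:coprime}
The integers $p$ and $\nu$ are coprime.
\end{lemma}

\begin{proof}
A common prime divisor is odd, because $p$ is odd. So it divides $q$, and hence also $2p-q=2^{h-\kappa}+1$. Modulo this prime, $2^{(h-1)(h-\kappa)}$ is congruent to both $(-1)^{h-\kappa}$ and $(-1)^{h-1}$. These signs differ because $\kappa$ is even, a contradiction.
\end{proof}

For $S\subset[h]$, let $\chi_S(x):=\prod_{i\in S}x_i$ on $\Omega:=\{-1,1\}^h$. These functions form an orthogonal basis of $\R^\Omega$. Call $S$ \emph{small} if $|S|\leq\kappa$ and \emph{large} otherwise. List the large sets as $S_1,\ldots,S_\Lambda$ in order of nondecreasing cardinality.

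For $|S|\geq\kappa$, let $W(S)$ be the group generated, under symmetric difference, by $S$ and the singletons of its $\kappa-1$ smallest elements. It consists of $2^\kappa$ subsets of $S$. We use two kinds of subsets of $\Omega$:
\begin{align*}
Z(S,\varepsilon)&:=\{x:\chi_S(x)=\varepsilon\}&&(S\neq\varnothing,\ \varepsilon=\pm1),\\
E(S)&:=\{x:\chi_T(x)=-1\text{ for some }T\in W(S)\}&&(|S|\geq\kappa).
\end{align*}
Their indicator functions are
\begin{equation}\label{eq:indicators}
\tfrac12(1+\varepsilon\chi_S)\qquad\text{and}\qquad 1-2^{-\kappa}\sum_{T\in W(S)}\chi_T ,
\end{equation}
so they have $p-1$ and $q-1$ elements, respectively.

The poset $R$ contains disjoint copies $U_1,\ldots,U_g$ of $\Omega$, with indices read modulo $g$. For each $j$, it has two roots $a_j$ and $b_j$ above all elements of $U_j$. It also has at least $4m$ isolated elements, called \emph{markers}. There are no other relations. For $\beta\in\R^X$, put
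\[
y_{S,j}(\beta):=\sum_{x\in U_j}\chi_S(x)\beta(x).
\]

A \emph{link at $j$} is a triple $(S,\varepsilon,S')$ with $S\neq\varnothing$, $\varepsilon=\pm1$, and $|S'|\geq\kappa$. It determines two stars. The first consists of $a_j$ and the copy of $Z(S,\varepsilon)$ in $U_j$, and it has $p$ elements. The second consists of $b_{j-1}$ and the copy of $E(S')$ in $U_{j-1}$, and it has $q$ elements. By \eqref{eq:indicators}, the two stars have the same $\beta$-mean if and only if
\begin{equation}\label{eq:link}
\varepsilon\,y_{S,j}(\beta)+\theta\sum_{\varnothing\neq T\in W(S')}y_{T,j-1}(\beta)=\gamma_j(\beta),
\end{equation}
where
\[
\gamma_j(\beta):=\frac{2p}{q}\Bigl(\beta(b_{j-1})+(1-2^{-\kappa})\,y_{\varnothing,j-1}(\beta)\Bigr)-2\beta(a_j)-y_{\varnothing,j}(\beta).
\]
Note that $\gamma_j$ is the same for all links at $j$.

We choose the following links:
\begin{enumerate}[label=(L\arabic*),nosep]
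\item at every $j$, the links $(S,1,[\kappa])$ and $(S,-1,[\kappa])$ for all nonempty small $S$;
\item at $j=2,\ldots,g$, the links $(S_i,1,S_i)$ for $1\leq i\leq\Lambda$;
\item at $j=1$, the links $(S_i,1,S_{i-1})$ for $2\leq i\leq\Lambda$.
\end{enumerate}

\begin{lemma}\label{lem:recurrence}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item There is a vector $\alpha\in\R^X$ with $y_{S_1,1}(\alpha)=1$ that satisfies \eqref{eq:link} for all chosen links and makes all their stars $\alpha$-admissible.
\item If an integer vector $\beta$ satisfies \eqref{eq:link} for all chosen links, then $\nu^{g\Lambda-1}$ divides $y_{S_1,1}(\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi_0,\xi_1,\ldots,\xi_{g\Lambda-1}$ denote the sequence
\[
y_{S_1,1},\ \ldots,\ y_{S_1,g},\ \ y_{S_2,1},\ \ldots,\ y_{S_2,g},\ \ \ldots,\ \ y_{S_\Lambda,g}.
\]
Subtracting the two equations of (L1) that belong to $S$ gives $y_{S,j}=0$. All members of $W([\kappa])$ are small. Hence the equations of (L1) are equivalent to
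\begin{equation}\label{eq:small}
\gamma_j=0\quad\text{and}\quad y_{S,j}=0\qquad\text{for all $j$ and all nonempty small $S$}.
\end{equation}
Every member of $W(S')$ other than $S'$ is a proper subset of $S'$, so it is small or precedes $S'$ in our list. Given \eqref{eq:small}, the equations of (L2) and (L3) therefore take the form
\begin{equation}\label{eq:recurrence}
\xi_t=-\theta\Bigl(\xi_{t-1}+\sum_{i\in A_t}\xi_i\Bigr),\qquad 1\leq t<g\Lambda,
\end{equation}
with one equation for each $t$, where $A_t\subset\{0,\ldots,t-2\}$.

(a) Define $\alpha$ on the sets $U_j$ through its Fourier coefficients. Let $y_{S,j}=0$ for every small $S$, including $S=\varnothing$. Let $\xi_0=1$, and determine the other $\xi_t$ by \eqref{eq:recurrence}. Give the markers weight zero, and put $\alpha(a_j):=p\rho$ and $\alpha(b_j):=q\rho$. Then $\gamma_j(\alpha)=0$ for every $\rho$, so all equations hold. As $\rho$ grows, the means of the stars tend to infinity, while the weights of the leaves stay fixed. So all stars are admissible for large $\rho$.

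(b) By \eqref{eq:recurrence} and induction, $\xi_t=\Psi_t(\theta)\,\xi_0$, where $\Psi_t$ is an integer polynomial of degree $t$ with leading coefficient $(-1)^t$. The integer $\nu^t\Psi_t(p/\nu)$ is congruent to $(-p)^t$ modulo $\nu$. By Lemma~\ref{lem:coprime}, $\Psi_t(\theta)$ thus has denominator $\nu^t$ in lowest terms. Both $\xi_t$ and $\xi_0$ are integers, so $\nu^t$ divides $\xi_0$. Take $t=g\Lambda-1$.
\end{proof}

\subsection{The growth of $c(n)$}
One flag can impose $g/2$ links at once. This keeps the number of control elements small.

\begin{proposition}\label{prop:size}
For every $n\geq g(m+2)+16m+1$, there is a poset $P$ of height three on $n$ elements such that $\Perm(P)$ has a facet of size at least $\nu^{g\Lambda-1}/m$.
\end{proposition}

\begin{proof}
\emph{The flags.}
At most $2m$ links were chosen at each $j$. Arrange them in a list of length exactly $2m$, repeating links as needed. We define one flag for each $i\in[2m]$ and each of the two parities, so that $K=4m$. Assign a different marker to each flag.

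For a given $i$ and parity, take the $i$-th link at every $j$ of that parity, and let $\Sigma$ be the union of the stars of these links. Because $g$ is even, exactly one of these stars lies in each set $U_j\cup\{a_j,b_j\}$. With $U:=\bigcup_jU_j$, the flag is
\[
U\setminus\Sigma\ \subset\ U\cup\Sigma\cup\{\text{its marker}\}.
\]
Both sets are ideals. The last ideals have size $gm+g+1$, and the markers make them distinct. So we have a flag system with $r=2$.

With exactly $4m$ markers, the associated poset $P$ has $g(m+2)+16m+1$ elements, by \eqref{eq:parameters}. We add further markers, which lie in the last layer of every flag, to reach $n$ elements. The height of $P$ is three.

\emph{The facet.}
The components of the second layer of a flag are its $g$ stars and its marker. Hence the vector $\alpha$ of Lemma~\ref{lem:recurrence}(a) ties the two stars of every chosen link.

Let $\mu$ equal $\chi_{S_1}$ on $U_1$ and zero elsewhere, so that $\alpha^\top\mu=1$. We check that $\mu\in\dir M$. Consider a flag $k$ that uses the link $(\{1\},1,[\kappa])$ at $j=1$. Its layers divide $U_1$ into the two halves $Z(\{1\},1)$ and $Z(\{1\},-1)$. Two elements $x,x'$ of the same half are minimal in their layer, so the layer may begin with them in either order. Thus $\e_x-\e_{x'}\in\dir Q_k$. Because $|S_1|>2$, the function $\chi_{S_1}$ sums to zero on each half. Hence $\mu\in\dir Q_k\subset\dir M$.

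Let $H$ be the facet given by Corollary~\ref{cor:transfer}(b), and let $\beta$ be the restriction to $X$ of any integer normal of $H$. Then $\beta$ satisfies \eqref{eq:link} for all chosen links, and $y_{S_1,1}(\beta)=\beta^\top\mu\neq0$. By Lemma~\ref{lem:recurrence}(b),
\[
m\lVert\beta\rVert_\infty\geq|y_{S_1,1}(\beta)|\geq\nu^{g\Lambda-1}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:size}
We have $n^{(3/2-o(1))n}\leq c(n)\leq n^{3n/2}$. The lower bound holds for posets of height three.
\end{theorem}

\begin{proof}
The upper bound is in Lemma~\ref{lem:upper}. For large $n$, put $h:=\lfloor\log(n/\log n)\rfloor$, so that $m=\Theta(n/\log n)$. Let $g$ be the largest even integer with $g(m+2)+16m+1\leq n$. Then $gm=(1-o(1))n$.

Let $\kappa$ be the largest even integer not exceeding $h/2-h^{2/3}$. By Chebyshev's inequality, the proportion of small subsets of $[h]$ is at most $h^{-1/3}/4$. Hence $\Lambda=(1-o(1))m$, and $g\Lambda-1=(1-o(1))n$. Since $q>m/2$, we also have $\nu\geq2^{\kappa-2}m=n^{3/2-o(1)}$. Now apply Proposition~\ref{prop:size}.
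\end{proof}

\begin{remark}
The scheduling polyhedron of \cite{QW} allows idle time. For unit jobs, $\Perm(P)$ is the face of that polyhedron on which the sum of the completion times is least. Every facet of $\Perm(P)$ is therefore cut out by a facet of the polyhedron. So the lower bounds of Theorems~\ref{thm:count} and~\ref{thm:size} hold for the polyhedron as well.
\end{remark}

\section{Posets of bounded width}\label{sec:universal}

A poset of width at most five has $O(n^5)$ ideals, and its linear extensions are the maximal chains in its lattice of ideals. Linear optimization over its permutahedron is thus a shortest-path problem of polynomial size. We show that these polytopes are nevertheless universal.

For a nonempty face $F$ of a polytope $G$, the \emph{normal cone} is $\{\alpha:F\subset F_G(\alpha)\}$. Its quotient by its lineality space is the \emph{reduced normal cone} of $G$ at $F$. An affine bijection between polytopes induces linear isomorphisms between their reduced normal cones.

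\begin{theorem}[Universality]\label{thm:universal}
Let $C\subset\R^d$ be a pointed, full-dimensional, rational polyhedral cone. There are a poset $P$ of width at most five and faces $F\subset G$ of $\Perm(P)$ such that the reduced normal cone of $G$ at $F$ is linearly isomorphic to $C$.
\end{theorem}

\begin{proof}
We use two chains and three flags. Two of the flags force both chains to carry many copies of one sequence of weights. The third flag imposes one condition on each copy.

\emph{Step 1: linear forms.}
Because $C$ is pointed, there are $d$ linearly independent rational linear forms that are nonnegative on $C$. Replace the first of them by the sum of all $d$, and use the resulting forms as coordinates. We may thus assume that $0\leq x_i\leq x_1$ on $C$ for all $i$.

For a sufficiently large box $\Gamma:=\{0,\ldots,b\}^d$, the cone $C$ is defined by finitely many inequalities $a^\top x\geq\tilde a^\top x$ with $a,\tilde a\in\Gamma$. Put $\phi_a(x):=x_1+a^\top x$, and let $\Phi$ be the set of linear forms $\{0,x_1,\ldots,x_d\}\cup\{\phi_a:a\in\Gamma\}$. On $C$ we have
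\begin{equation}\label{eq:ordered}
0\leq x_i\leq\phi_a\qquad\text{for all $i\in[d]$ and $a\in\Gamma$}.
\end{equation}

Choose a word $w_1\cdots w_m$ over the alphabet $\Phi$ that contains every letter. Require also that it contain $(x_i,\phi_a)$ and $(0,\phi_{a+\e_i})$ as pairs of consecutive letters whenever $a,a+\e_i\in\Gamma$. A \emph{test} is an ordered pair of intervals of positions in this word, marked as an equality or as an inequality. We use the following tests:
\begin{enumerate}[label=(T\arabic*),nosep]
\item an equality test $(\{i\},\{i'\})$ for any two positions with $w_i=w_{i'}$;
\item an equality test between an occurrence of $(x_i,\phi_a)$ and an occurrence of $(0,\phi_{a+\e_i})$, whenever $a,a+\e_i\in\Gamma$;
\item for each defining inequality $a^\top x\geq\tilde a^\top x$, an inequality test $(\{i\},\{i'\})$ with $w_i=\phi_a$ and $w_{i'}=\phi_{\tilde a}$.
\end{enumerate}
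Number the tests $1,\ldots,T$.

\emph{Step 2: the flags.}
Let $R$ be the disjoint union of two chains. The first consists of elements $u(t,i)$, for $(t,i)\in[T]\times[m]$ in lexicographic order, followed by $u'\prec u''$. The second consists in the same way of elements $v(t,i)$, followed by $v'\prec v''$.

A \emph{mixed layer} $(A,B)$ is the union of a nonempty interval $A$ of the first chain and a nonempty interval $B$ of the second. We specify three flags by their mixed layers, in order:
\begin{itemize}[nosep]
\item flag $1$ has the equality layers $(\{u(t,i)\},\{v(t,i)\})$ for all $(t,i)$;
\item flag $2$ has the equality layers $(\{u(t+1,i)\},\{v(t,i)\})$ for $t<T$ and all $i$;
\item flag $3$ has, for the $t$-th test $(J,J')$, the layer $(\{u(t,i):i\in J\},\{v(t,i):i\in J'\})$, marked in the same way as the test.
\end{itemize}
In each flag, these layers are disjoint and advance along both chains. We put the other elements $u(t,i)$ and $v(t,i)$ in singleton layers, at places consistent with the two chains.

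Each flag ends with two more layers. They are $\{u',u''\},\{v',v''\}$ for flag $1$, the equality layers $\{u',v'\},\{u'',v''\}$ for flag $2$, and $\{v',v''\},\{u',u''\}$ for flag $3$. The last ideals are then distinct and have size $N-2$. After repeating ideals to make the lengths equal, we have a flag system. By \eqref{eq:parameters}, its associated poset $P$ has width at most $2+3=5$.

\emph{Step 3: a cone of weights.}
For a mixed layer $(A,B)$, call the order $AB$ \emph{prescribed}. For an equality layer, call the order $BA$ prescribed as well. All layers that are not mixed are chains. Let $\Pi_k$ be the set of linear extensions that follow flag $k$ and use a prescribed order in every mixed layer. Put
\[
\mathcal N:=\{\alpha\in\R^X:\ \Pi_k\subset F_{Q_k}(\alpha)\text{ for }k=1,2,3\}.
\]
By the product structure of the $Q_k$, a vector lies in $\mathcal N$ exactly when every prescribed order is optimal in its layer. We claim that $\mathcal N$ consists of the vectors given by
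\begin{equation}\label{eq:weights}
\begin{gathered}
\alpha(u(t,i))=\alpha(v(t,i))=\sigma+w_i(x^*),\\
\alpha(u')=\alpha(v')=\sigma',\qquad \alpha(u'')=\alpha(v'')=\sigma'',
\end{gathered}
\end{equation}
with $x^*\in C$ and $\sigma,\sigma',\sigma''\in\R$.

Let $\alpha\in\mathcal N$. Comparing the orders $AB$ and $BA$ gives $\bar\alpha(A)\geq\bar\alpha(B)$ in every mixed layer, with equality in the equality layers. Flags $1$ and $2$ therefore give the second line of \eqref{eq:weights}. They also show that $\alpha(u(t,i))=\alpha(v(t,i))$, and that this value does not depend on $t$. By (T1), it depends only on the letter $w_i$. Write it as $\sigma+\Delta(w_i)$, where $\sigma$ is chosen so that $\Delta(0)=0$, and put $x^*_i:=\Delta(x_i)$.

The tests (T2) give $\Delta(\phi_{a+\e_i})=\Delta(\phi_a)+x^*_i$. Since $\phi_0=x_1$, induction shows that $\Delta(w)=w(x^*)$ for every $w\in\Phi$. The tests (T3) now give $x^*\in C$.

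Conversely, let $\alpha$ be given by \eqref{eq:weights} with $x^*\in C$. Then $\bar\alpha(A)\geq\bar\alpha(B)$ in every mixed layer, with equality in the equality layers. The components $A$ and $B$ are singletons or two-element chains. By \eqref{eq:ordered}, the first weight in such a chain is at most the second, so the components are admissible. By Lemma~\ref{lem:sidney}, all prescribed orders are optimal. This proves the claim.

The parameters in \eqref{eq:weights} are determined by $\alpha$. Hence $\mathcal N$ is linearly isomorphic to $C\times\R^3$.

\emph{Step 4: the faces.}
Let $F'$ be the smallest face of $\Cay$ that contains the three sets $\Pi_k\times\{\e_k\}$, and fix $\pi_k\in\Pi_k$. A vector $(\alpha,\gamma)$ lies in the normal cone of $\Cay$ at $F'$ exactly when all points of these sets are minimizers for it. This means that $\alpha\in\mathcal N$ and that $\alpha^\top\pi_k+\gamma_k$ does not depend on $k$. So the normal cone is linearly isomorphic to $\mathcal N\times\R\cong C\times\R^4$. Because $C$ is pointed, the reduced normal cone is isomorphic to $C$.

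Finally, take $G$ and $\Theta$ from Theorem~\ref{thm:embedding}, and put $F:=\Theta(F')$.
\end{proof}

For a nonempty proper face $F$ of $G$, choose $x\in F$. The cone generated by $G-x$ has a pointed image in $\dir G/\dir F$. The \emph{quotient} $G/F$ is a bounded cross-section of this image. It is defined up to projective equivalence, and its face lattice is the interval $[F,G]$ (see \cite{Ziegler}).

\begin{corollary}\label{cor:universal}
Every nonempty rational polytope is projectively equivalent to $G/F$ for some faces $F\subset G$ of the permutahedron of a poset of width at most five. In particular, its face lattice is an interval in the face lattice of that permutahedron.
\end{corollary}

\begin{proof}
We may assume that the polytope $Q$ is full dimensional in $\R^{d-1}$. Let $C$ be the dual of the cone over $Q\times\{1\}$, and apply Theorem~\ref{thm:universal}. The cone that defines $G/F$ is dual to the reduced normal cone of $G$ at $F$. So it is linearly isomorphic to the cone over $Q\times\{1\}$.
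\end{proof}

\begin{remark}[Open problems]
The bounds of Theorem~\ref{thm:count} on $f(n)^{1/n}$ differ by a factor of order $\log^3n$, and we do not know whether $f(n)^{1/n}=\Theta(n^2)$. The posets of Sections~\ref{sec:count} and~\ref{sec:size} have unbounded width, and we have not determined the corresponding growth rates for fixed width. Our results also leave open whether universality holds for widths two, three, and four, or for two-dimensional posets.
\end{remark}

\end{document}
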